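\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Pointwise actions that are not linear]
{A group of rotations can act pointwise on Gaussian space without acting linearly}
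\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orthogonal representation of a Polish group induces an action on the
measure algebra of a Gaussian space. The classical way to realize this
action pointwise is to find an invariant linear space of full measure.
We show that this method is not universal. Some Gaussian actions,
including that of a closed subgroup of the orthogonal group, have a
spatial model but no linear one. We also determine exactly when a linear
model exists, and prove that for the additive group of a $K$-convex
Banach space the two kinds of model exist together. For a family of
groups rotating the increments of planar Brownian motion we find both
thresholds. One is the law of the iterated logarithm, the other is
L\'evy's modulus of continuity.
\end{abstract}

\maketitle

\section*{Introduction}

The problem treated here can be approached from three sides.

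\begin{description}
\item[Measurable realizations]
A rotation of a Hilbert space acts on the associated Gaussian space, but
only off a null set which depends on the rotation. Realizing a whole
group of rotations on the points of one space is a case of the measurable
realization problem studied by Vershik \cite{V1,V2}. The standard method
takes as points the linear functionals on an invariant space of test
vectors. If a group can be realized at all, can it be realized linearly?
We show that the answer is no in general, and yes for a large class of
abelian groups.

\item[White noise]
Vector valued white noise on the torus $\T^d$ can be multiplied by any
one measurable field of rotations. How smooth must the fields be if all
the products are to be defined at once, and associatively? In the Sobolev
scale, distribution theory gives the sufficient condition $s>d/2$. We show
that this condition is necessary, whatever additional data are attached to
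the sample points.

\item[Brownian motion]
Cut a planar Brownian path at dyadic times and rotate the pieces, paying
$|\varphi|\,\omega(\delta)$ to turn a piece of duration $\delta$ through
the angle $\varphi$. The operations of finite cost form a group. Roughly
speaking, it acts linearly when $\omega(\delta)$ is at least of order
$\sqrt{\delta\log(1/\delta)}$, and it acts pointwise as soon as
$\omega(\delta)$ is at least of order $\sqrt{\delta\log\log(1/\delta)}$.
Both conditions are sharp.
\end{description}

We now fix the setting. Throughout, $G$ is a Polish group with a strongly
continuous orthogonal representation $(g,\xi)\mapsto g\xi$ on a separable
real Hilbert space $H$, whose norm is written $|\cdot|$. Let $(X,\mu)$ be a
standard probability space and $\xi\mapsto\wh\xi$ a linear isometry of $H$
onto a space of centered Gaussian variables which generates the
$\sigma$-algebra. The \emph{Gaussian action} is the measure preserving
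action of $G$ on the measure algebra determined by $g\wh\xi=\wh{g\xi}$,
where $gf=f\circ g^{-1}$. Functions on $X$ are taken modulo null sets, and
are real unless we say otherwise.

\begin{defn}\label{def-models}
A \emph{spatial model} of the Gaussian action is a Borel action of $G$ on
a standard Borel space, with an invariant probability measure, which
induces an isomorphic action on the measure algebra.

A \emph{linear model} is a Borel action of $G$ by linear maps on a Borel
linear subspace $E\subset\R^\N$, with an invariant centered Gaussian
measure $\nu$ concentrated on $E$, such that $G$ acts on the closed span of
the coordinates in $L^2(\nu)$ by a representation equivalent to the given
one.
\end{defn}

A linear model is a spatial model. A separating sequence of continuous
functionals identifies a separable Fr\'echet space, or a space of
distributions, with a Borel subspace of $\R^\N$. So the definition covers
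the usual constructions, and it asks for no continuity of the action.

Spatial models always exist for locally compact groups (Mackey \cite{Ma}),
for closed permutation groups (Glasner and Weiss \cite{GW}), and more
generally for isometry groups of locally compact separable metric spaces
(Kwiatkowska and Solecki \cite{KS}). Glasner, Tsirelson and Weiss
\cite{GTW} proved that there is none for the full orthogonal group. Further
Gaussian actions without spatial models were found by Pestov \cite{Pe},
Moore and Solecki \cite{MS}, and H\"oll and Schneider \cite{HS}. For
Poisson actions see Avraham-Re'em and Roy \cite{AR}.

In \cite[\S2.2]{V3} Vershik records two separate facts about the full
orthogonal group. No measurable linear subspace of full measure serves all
its elements, and, by \cite{GTW}, no measurable set does. Our problem is
whether these two statements are equivalent for every group. We have not
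seen it posed formally, and we know of no earlier result that decides it.

We shall use the following criterion. A function $f\in L^\infty(\mu)$ is
\emph{$G$-continuous} if $\|gf-f\|_\infty\to0$ as $g\to e$. Such functions
form a closed invariant algebra $\Acal$. Let $\Scal$ be the $\sigma$-algebra
that they generate; then $\Acal$ is dense in $L^2(\Scal)$. An action is
\emph{whirly} if, for any sets $A,B$ of positive measure, the elements $g$
with $\mu(A\cap gB)>0$ come arbitrarily close to $e$.

\begin{thm}\label{criterion}
\mbox{}

\textup{(a)} \cite[Theorem 2.2 and Remark 2.3]{GTW} The largest factor with
a spatial model is $\Scal$. In particular the action has a spatial model if
and only if $\Scal$ is the whole $\sigma$-algebra.

\textup{(b)} \cite{GTW,GW} The action is whirly if and only if $\Scal$ is
trivial.
\end{thm}

The \emph{width} $w(B)$ of a set $B\subset H$ is the supremum of
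$\E\max_{\xi\in F}\wh\xi$ over finite $F\subset B$, and $B$ is a
\emph{GB-set} if $w(B)<\infty$. We need three classical facts
\cite[Chapter 3]{LT}. A countable set $B$ is a GB-set if and only if
$\sup_{\xi\in B}|\wh\xi|<\infty$ with positive probability. A map which
does not increase distances does not increase width (Sudakov--Fernique). A
set of $N$ points at mutual distances at least $\delta$ has width at least
$c\delta\sqrt{\log N}$ (Sudakov). Here and below $c$ denotes a positive
absolute constant, not always the same, and $\zeta,\zeta_1,\zeta_2,\dots$
are independent $N(0,1)$ variables.

In Section 1 we prove that every Gaussian action is, in a unique way, the
product of a Gaussian action with a spatial model and a whirly Gaussian
action. In Section 2 we show that a linear model exists exactly when the
vectors with a GB local orbit are dense. In Section 3 we prove that this
condition is also necessary for a spatial model if $G$ is a $K$-convex
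Banach space, and we deduce the statement about white noise.

Section 4 contains the main example, an action of $\ell^1$ on planar
Brownian motion which has a spatial model and no linear model. Passing to
spaces that are not locally convex does not help. In Section 5 we give an
example in which $G$ is a closed subgroup of the orthogonal group. The
Appendix proves a lemma on sums of three Gaussian variables.

\section{Every Gaussian action splits}

We begin with a way of producing $G$-continuous functions, a form of the
classical Lipschitz envelope. A \emph{length} on $G$ is a continuous
function $\ell:G\to[0,\infty)$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and
$\ell(gh)\le\ell(g)+\ell(h)$.

\begin{lem}\label{envelope}
Let $\ell$ be a length, let $f\in L^\infty(\mu)$, and put
\[
f^\ell=\inf_{g\in G}\bigl(gf+\ell(g)\bigr),
\]
the infimum being taken in the lattice $L^\infty(\mu)$. Then $f^\ell\le f$,
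and $\|kf^\ell-f^\ell\|_\infty\le\ell(k)$ for all $k\in G$. In particular
$f^\ell\in\Acal$.
\end{lem}

\begin{proof}
For the first claim take $g=e$. Since $k$ acts as a lattice automorphism,
$kf^\ell=\inf_g\bigl(gf+\ell(k^{-1}g)\bigr)$. It remains to note that
$|\ell(k^{-1}g)-\ell(g)|\le\ell(k)$.
\end{proof}

Let $Q$ be the orthogonal projection of $L^2(\mu)$ onto the first chaos
$\{\wh\xi:\xi\in H\}$, and define $\xi_f\in H$ by $Qf=\wh{\xi_f}$. Put
\[
H_s=\{\xi\in H:\wh\xi\text{ is $\Scal$-measurable}\}.
\]
This is a closed invariant subspace.

\begin{thm}\label{split}
The $\sigma$-algebra $\Scal$ is generated by the variables $\wh\xi$,
$\xi\in H_s$, and the vectors $\xi_f$, $f\in\Acal$, are dense in $H_s$.

The Gaussian action over $H_s$ has a spatial model, and the one over
$H_s^\perp$ is whirly. No other invariant orthogonal decomposition of $H$
has these two properties.
\end{thm}

\begin{proof}
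We may take $X=\R^\N$ with the standard product measure and $H=\ell^2$. For
the standard facts used below see \cite{Ja}. The Ornstein--Uhlenbeck
operator
\[
P_rf(x)=\int f\bigl(rx+\sqrt{1-r^2}\,y\bigr)\,d\mu(y),\qquad 0<r<1,
\]
multiplies the $k$-th chaos by $r^k$. It commutes with $G$ and contracts
$L^\infty(\mu)$. Hence it preserves $\Acal$, and so also $L^2(\Scal)$.
Since $Qf=\lim_{r\to0}r^{-1}(P_rf-\E f)$, we get $\xi_f\in H_s$ for every
$f\in L^2(\Scal)$. As $\Acal$ is dense in $L^2(\Scal)$, the vectors $\xi_f$
with $f\in\Acal$ are dense in $H_s$.

For $h\in H$ put $\tau_hf(x)=f(x+h)$ and $\Ecal_h=\exp(\wh h-|h|^2/2)$. By
the Cameron--Martin theorem, $\tau_h$ is an isometric automorphism of
$L^\infty(\mu)$ and $\E\,\tau_hf=\E f\Ecal_h$. Moreover
$g\tau_h=\tau_{gh}\,g$, as one checks on functions of the variables
$\wh\xi$.

Fix $f\in\Acal$ and let $F=P_rf$. With $t=r/\sqrt{1-r^2}$ we have
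\[
\tau_hF(x)=\int f\bigl(rx+\sqrt{1-r^2}\,y\bigr)\Ecal_{th}(y)\,d\mu(y),
\]
so $h\mapsto\tau_hF$ is continuous in the norm of $L^\infty(\mu)$. The
identity
\[
g\tau_hF-\tau_hF=\tau_{gh}(gF-F)+(\tau_{gh}F-\tau_hF)
\]
now shows that $\tau_hF\in\Acal$ for every $h$.

Let $\Phi(h)=\E\,\tau_hF$. Its derivative at $h$ in the direction $k$ is
$\E(\wh k\,\tau_hF)=\ip{\xi_{\tau_hF}}{k}$, which vanishes for
$k\perp H_s$. Thus $\Phi(h)=\Phi(Ph)$, where $P$ is the projection onto
$H_s$. Let $\Gcal$ be the $\sigma$-algebra generated by $\wh\xi$,
$\xi\in H_s$. Then $\E(\Ecal_h\mid\Gcal)=\Ecal_{Ph}$, and so
\[
\E F\Ecal_h=\E F\Ecal_{Ph}=\E\bigl(\E(F\mid\Gcal)\,\Ecal_h\bigr)
\qquad(h\in H).
\]
The functions $\Ecal_h$ are total in $L^2(\mu)$, so $F$ is
$\Gcal$-measurable. Letting $r\to1$ we see that $f$ is too. Hence
$\Scal=\Gcal$.

By Theorem \ref{criterion}(a) the action over $H_s$ has a spatial model. A
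$G$-continuous function of the variables $\wh\xi$, $\xi\perp H_s$, is both
$\Gcal$-measurable and independent of $\Gcal$, hence constant. So the
action over $H_s^\perp$ is whirly.

Finally, let $H=H_1\oplus H_2$ be a decomposition with the two properties.
Then $H_1\subset H_s$. For $f\in\Acal$, the conditional expectation of $f$
given the variables $\wh\xi$, $\xi\in H_2$, is $G$-continuous and therefore
constant. This gives $\xi_f\perp H_2$, whence $H_s\subset H_1$.
\end{proof}

When $G$ is the additive group of a separable Banach space $V$, we write
$T_v$ for the action of $v\in V$, both on $H$ and on functions. We call
$f\in L^\infty(\mu)$ \emph{Lipschitz}, with constant $L$, if
$\|T_vf-f\|_\infty\le L\|v\|$ for all $v$.

\begin{cor}\label{lipschitz}
If $G$ is a separable Banach space, then the vectors $\xi_f$ with $f$
Lipschitz are dense in $H_s$.
\end{cor}

\begin{proof}
Given $f\in\Acal$ and $\ep>0$, choose $\delta>0$ such that
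$\|T_vf-f\|_\infty\le\ep$ for $\|v\|\le\delta$. Let
$\ell(v)=2\|f\|_\infty\|v\|/\delta$. Then $f^\ell$ is Lipschitz and
$f-\ep\le f^\ell\le f$.
\end{proof}

\section{When is there a linear model?}

\begin{defn}
We denote by $H_b$ the set of $\xi\in H$ such that $U\xi$ is a GB-set for
some neighborhood $U$ of $e$.
\end{defn}

This is a linear subspace. It is invariant because
$Ug\xi=g(g^{-1}Ug)\xi$.

\begin{thm}\label{linear}
A Gaussian action has a linear model if and only if $H_b$ is dense in $H$.
\end{thm}

We first need Belyaev's dichotomy \cite{Be} on a Polish group. The proof is
that of It\^o and Nisio \cite{IN}.

\begin{lem}\label{belyaev}
Let $\xi\in H_b$ and let $D$ be a countable dense subgroup of $G$. Almost
surely the function $Z(d)=\wh{d\xi}$, $d\in D$, extends to a continuous
function on $G$.
\end{lem}

\begin{proof}
Write $Z(d)=\sum_i\ip{d\xi}{h_i}\zeta_i$, where $(h_i)$ is an orthonormal
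basis. For $g\in G$ let $o(g)\in[0,\infty]$ be the oscillation of $Z$ at
$g$. Changing finitely many $\zeta_i$ adds a continuous function to $Z$,
and so does not change $o$. For an open set $W$, the variable $\sup_Wo$ is
measurable for the completed $\sigma$-algebra, since the sets
$\{\sup_Wo>t\}$ are analytic. By the zero-one law it is almost surely
constant.

Let $W$ run through a countable base. Since $o$ is upper semicontinuous, we
find that it is almost surely equal to a nonrandom function. That function
is invariant under left translation by $D$, because the law of $Z$ is. Its
sets $\{o\ge t\}$ are thus closed and $D$-invariant, so it is a constant
$\alpha$.

In the same way $\limsup_{d'\to d}(Z(d')-Z(d))$, where $d'=d$ is allowed,
is almost surely a constant $\beta$ which does not depend on $d\in D$. By
symmetry $\alpha=2\beta$. For every nonempty open $U$ we get
$\sup_{U\cap D}Z\ge\beta+\sup_{U\cap D}Z$. For some $U$ this supremum is
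finite, so $\alpha=\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{linear}}]
Let $(E,\nu)$ be a linear model, and let $\xi_j\in H$ correspond to the
$j$-th coordinate. The $\xi_j$ are total, so it is enough to show that each
belongs to $H_b$. Fix $j$ and put $\lambda_g(x)=(g^{-1}x)_j$. This function
is Borel on $G\times E$ and linear in $x$, and $\lambda_g$ represents
$\wh{g\xi_j}$. For a nonempty open $U\subset G$ let
\[
p_U(x)=\inf\{t\ge0:|\lambda_g(x)|\le t\text{ for comeager many }g\in U\}.
\]
This is a seminorm with values in $[0,\infty]$, and it is Borel by
\cite[16.1]{Ke}. By the Baire property, each $x\in E$ has $p_U(x)<\infty$
for some $U$ from a fixed countable base. Hence for some $U$ the subspace
$\{p_U<\infty\}$ has positive measure. It then has full measure, by the
zero-one law for subspaces \cite[\S2.5]{Bo}. Choose $t$ with
$\nu\{p_U>t\}\le1/4$.

For $h\in H$ let $\iota h=(\ip{\xi_i}{h})_i\in\R^\N$. Translation by
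$\iota h$ preserves the class of $\nu$ and adds $\ip\eta h$ to $\wh\eta$.
It follows that $\iota h\in E$ and $\lambda_g(\iota h)=\ip{g\xi_j}{h}$.
This is continuous in $g$, so
\[
p_U(\iota h)=\sup_{g\in U}|\ip{g\xi_j}{h}|.
\]
Let $(h_i)$ be an orthonormal basis of $H$, let $R_n$ be the projection
onto the span of $h_1,\dots,h_n$, and put
$S_nx=\sum_{i\le n}\wh{h_i}(x)\,\iota h_i$. The vector $2S_nx-x$ has law
$\nu$, because $2R_n-1$ is orthogonal. Since $S_nx$ is the average of $x$
and $2S_nx-x$,
\[
\nu\Bigl\{\sup_{g\in U}\bigl|\wh{R_ng\xi_j}\bigr|>t\Bigr\}
=\nu\{p_U(S_nx)>t\}\le\tfrac12.
\]
Letting $n\to\infty$ we obtain
$\nu\{\max_{g\in F}|\wh{g\xi_j}|>t\}\le1/2$ for every finite $F\subset U$.
Therefore $U\xi_j$ is a GB-set. So is $g^{-1}U\xi_j$ for $g\in U$, and
$\xi_j\in H_b$.

Conversely, suppose that a sequence $(\xi_j)$ in $H_b$ is dense in $H$. Let
$D$ be a countable dense subgroup, and let $\nu$ be the law of
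$(\wh{d\xi_j})$ in $\R^{D\times\N}$. Denote by $E_\infty$ the set of those
$x$ for which every $x(\cdot,j)$ has a continuous extension
$\bar x(\cdot,j)$ to $G$. This is a coanalytic linear subspace, of full
measure by Lemma \ref{belyaev}. The group acts on it linearly by
$(gx)(d,j)=\bar x(g^{-1}d,j)$.

Choose Borel maps $d_n:G\to D$ with $d_n(g)\to g$ for all $g$. The formula
$\bar x(g,j)=\lim_nx(d_n(g),j)$ shows that the action is the restriction of
a Borel map on $G\times\R^{D\times\N}$. It also shows that $\bar x(g,j)$
represents $\wh{g\xi_j}$. Thus $\nu$ is invariant, and $G$ acts on the
closed span of the coordinates by the given representation.

It remains to replace $E_\infty$ by a Borel set. Take a Borel set
$B_0\subset E_\infty$ of full measure. Given a Borel set
$B_n\subset E_\infty$, the linear span of $GB_n$ is an analytic subset of
$E_\infty$. By Lusin's separation theorem \cite[14.7]{Ke} it is contained
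in a Borel set $B_{n+1}\subset E_\infty$. Then $E=\bigcup_nB_n$ is an
invariant Borel linear subspace of full measure.
\end{proof}

Applying the theorem to the closure of $H_b$ we get the following.

\begin{cor}\label{inclusion}
For every representation, $H_b\subset H_s$.
\end{cor}

\begin{remark}
If $G$ is locally compact, a linear model always exists. Indeed, let
$\eta=\int\varphi(k)\,k\xi\,dk$, with $\varphi\in C_c(G)$ and $dk$ a left
Haar measure. For $g$ in a compact neighborhood $U$ of $e$, the variables
$|\wh{g\eta}|$ are dominated by the integrable variable
$\|\varphi\|_\infty\int_{U\operatorname{supp}\varphi}|\wh{k\xi}|\,dk$. So
$\eta\in H_b$, and such vectors are dense.
\end{remark}

\section{For $K$-convex spaces, spatial implies linear}

A Banach space $V$ is \emph{$K$-convex} if $Q\otimes\mathrm{id}$ is bounded
on $L^2(\mu;V)$ for an infinite dimensional Gaussian space, and hence for
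every Gaussian space. By Pisier's theorem this happens exactly when $V$
does not contain the spaces $\ell^1_n$ uniformly (\cite{Pi1},
\cite[Chapter 2]{Pi2}). Hilbert spaces, the spaces $L^p$ with
$1<p<\infty$, and all uniformly convex spaces are $K$-convex.

Let $G=V$ be a separable Banach space, and denote by $D_v$ the generator of
$t\mapsto T_{tv}$, on $H$ or on $L^2(\mu)$. If a vector $y$ lies in the
domain of every $D_v$, then $D_vy$ is linear in $v$. This follows from the
identity $T_{t(v+v')}y-y=T_{tv}(T_{tv'}y-y)+(T_{tv}y-y)$. Let $H_d$ be the
set of $\xi\in H$ which lie in the domain of every $D_v$ and for which
$\{D_v\xi:\|v\|\le1\}$ is a GB-set. For such $\xi$,
\[
|T_v\xi-T_{v'}\xi|=|T_{v-v'}\xi-\xi|\le|D_v\xi-D_{v'}\xi|.
\]
The Sudakov--Fernique inequality and Corollary \ref{inclusion} therefore
give
\begin{equation}\label{chain}
H_d\subset H_b\subset H_s.
\end{equation}

\begin{thm}\label{kconvex}
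Let $G$ be the additive group of a separable $K$-convex Banach space $V$.
Then $H_d$ is dense in $H_s$. Consequently a Gaussian action of $V$ has a
spatial model if and only if it has a linear model, and it is whirly if and
only if $H_d=\{0\}$.
\end{thm}

\begin{proof}
By Corollary \ref{lipschitz} it is enough to show that $\xi=\xi_f$ belongs
to $H_d$ whenever $f$ is Lipschitz, say with constant $L$. The difference
quotients $(T_{tv}f-f)/t$ are bounded by $L\|v\|$. Hence $f$ is in the
domain of $D_v$ in $L^2(\mu)$, and $\|D_vf\|_\infty\le L\|v\|$. Since $Q$
commutes with the action, $\xi$ is in the domain of $D_v$ and
$\wh{D_v\xi}=QD_vf$.

Let $W\subset V$ be finite dimensional. The linear map $v\mapsto D_vf$,
$v\in W$, defines a function $\Psi:X\to W^*$ with $\|\Psi\|\le L$ almost
everywhere. Let $K$ be the norm of $Q\otimes\mathrm{id}$ on $L^2(\mu;V)$.
Since $Q$ is self-adjoint, $Q\otimes\mathrm{id}$ has norm at most $K$ on
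$L^2(\mu;W^*)$. Thus
\[
w\{D_v\xi:v\in W,\ \|v\|\le1\}
\le\E\|(Q\otimes\mathrm{id})\Psi\|_{W^*}\le KL.
\]
The bound does not depend on $W$, so $\xi\in H_d$. The last assertions
follow from \eqref{chain} and Theorems \ref{split} and \ref{linear}.
\end{proof}

The theorem gives information on noncommutative groups as well, because
composing a representation with a continuous homomorphism can only enlarge
$H_s$. Let $\Lambda$ be a closed connected subgroup of $O(n)$ which fixes
no nonzero vector. Let $1<p<\infty$ and $sp>d$, so that the Bessel
potential space $W^{s,p}(\T^d)$ is a Banach algebra. The gauge group
$G=W^{s,p}(\T^d,\Lambda)$ is Polish, and it acts by multiplication on
$H=L^2(\T^d,\R^n)$. The Gaussian action is its action on white noise.

\begin{cor}\label{gauge}
The action of $W^{s,p}(\T^d,\Lambda)$ on white noise has a linear model if
$s>d/2$, and is whirly if $s\le d/2$.
\end{cor}

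\begin{proof}
If $s>d/2$ and $sp>d$, then $W^{s,p}\subset W^{t,2}$ for some $t>d/2$. The
unit ball of $W^{t,2}$ is a Hilbert--Schmidt ellipsoid in $L^2$, hence a
GB-set. So every smooth $\xi$ belongs to $H_b$, and Theorem \ref{linear}
applies.

Now let $s\le d/2$. The real space $V=W^{s,p}(\T^d)$ is isomorphic to
$L^p$, so it is $K$-convex. For $A$ in the Lie algebra of $\Lambda$
consider the continuous homomorphism $v\mapsto\exp(vA)$ from $V$ to $G$.
Here $D_v\xi=v\eta$, where $\eta=A\xi$. We claim that
$B=\{v\eta:\|v\|\le1\}$ is not a GB-set unless $\eta=0$. Granting this,
Theorem \ref{kconvex} shows that every $A$ annihilates the space $H_s$ of
$G$. Since $\Lambda$ is connected and fixes no nonzero vector, $H_s=\{0\}$.

To prove the claim, take a sufficiently smooth compactly supported
orthonormal wavelet $\psi$. For large $j$ let
$\psi_{jk}(x)=2^{jd/2}\psi(2^jx-k)$, $k\in\{0,\dots,2^j-1\}^d$, viewed as
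functions on $\T^d$. For a large fixed $J$ and signs $\ep_{jk}$ put
\[
v=m^{-1/2}\sum_{J<j\le J+m}2^{-jd}\sum_k\ep_{jk}\psi_{jk}.
\]
By the wavelet description of Sobolev norms \cite[Chapter 6]{Me},
\[
\|v\|\le C\Bigl(m^{-1}\sum_{J<j\le J+m}2^{j(2s-d)}\Bigr)^{1/2}\le C,
\]
with $C$ independent of $m$ and of the signs. We maximize $\wh{v\eta}$ over
the signs and use the Cauchy--Schwarz inequality in the form
$\|\psi_{jk}\eta\|_{L^2}\ge\int\psi_{jk}^2|\eta(x)|\,dx$. This gives
\[
C\,w(B)\ge\sqrt{\frac2{\pi m}}\sum_{J<j\le J+m}
\int_{\T^d}\rho(2^jx)\,|\eta(x)|\,dx,
\qquad\rho(y)=\sum_{k\in\mathbb Z^d}\psi(y-k)^2.
\]
The function $\rho$ is bounded and periodic, with mean $1$. So the
integrals tend to $\int|\eta(x)|\,dx$ as $j\to\infty$. If $\eta\ne0$, the
right-hand side grows like $\sqrt m$.
\end{proof}

\begin{remark}
Moore and Solecki \cite{MS} proved whirliness for the group of all
continuous circle valued functions on a Cantor set, acting on complex white
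noise. They point out that the group elements used in their proof have
unbounded Lipschitz norms. Corollary \ref{gauge} gives the exact amount of
smoothness at which whirliness stops, including the critical case. For
$d\ge3$ it applies to groups of $C^1$ maps: take $1<s\le d/2$ and $p$
large.
\end{remark}

\section{Rotating the increments of Brownian motion}

The basic example of a space which is not $K$-convex is $\ell^1$, and for
it Theorem \ref{kconvex} fails. We use the dyadic description of complex
white noise, as in \cite{MS}, with a different group.

Let $\Dcal_m$, $m\ge0$, be the set of dyadic intervals of length $2^{-m}$
in $[0,1)$, and let $\Dcal=\bigcup_m\Dcal_m$. Let $H=L^2([0,1),\C)$,
regarded as a real Hilbert space, and let $\one\in H$ be the constant
function. For $I\in\Dcal_m$ put
\[
u_I=2^{m/2}1_I,\qquad Z_I=\wh{u_I}+i\,\wh{iu_I}.
\]
The $Z_I$ are the normalized increments of a planar Brownian motion. Those
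of a given level are independent, and $Z_I=(Z_{I'}+Z_{I''})/\sqrt2$ if $I'$
and $I''$ are the halves of $I$.

Fix numbers $M_m\ge1$. Let $V=\ell^1(\Dcal)$, with basis $(\mathbf e_I)$,
and define
\[
T_v\xi=e^{i\theta_v}\xi,\qquad
\theta_v=\sum_m\sum_{I\in\Dcal_m}\frac{v_I}{M_m}\,u_I.
\]
Since $\|\theta_v\|_{L^2}\le\|v\|$, this is a strongly continuous
representation. For $I\in\Dcal_m$, the element $t\mathbf e_I$ multiplies
$Z_J$ by $e^{-i\varphi}$ if $J\subset I$, where $\varphi=t2^{m/2}/M_m$. It
fixes $Z_J$ if $J$ is disjoint from $I$. The vector $\one$ is cyclic,
because $T_{t\mathbf e_I}\one-\one=(e^{i\varphi}-1)1_I$. For
$S\subset\Dcal_m$, the element
\begin{equation}\label{flip}
v_S=\pi2^{-m/2}M_m\sum_{I\in S}\mathbf e_I,\qquad
\|v_S\|=\pi2^{-m/2}M_m\,\#S,
\end{equation}
changes the sign of a function on the intervals of $S$.

\begin{thm}\label{dyadic}
\mbox{}

\textup{(a)} If $\sum_m\exp(-CM_m^2)<\infty$ for some $C>0$, the Gaussian
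action has a spatial model. Otherwise it is whirly.

\textup{(b)} If $\liminf M_m/\sqrt m>0$, the Gaussian action has a linear
model. Otherwise $H_b=\{0\}$.
\end{thm}

\begin{cor}\label{main}
For $M_m=\sqrt{\log(m+3)}$, or for $M_m=(m+1)^{1/4}$, the Gaussian action
has a spatial model but no linear model. No nonzero subrepresentation has
a linear model either.
\end{cor}

In the notation of the Introduction, $\omega(2^{-m})=2^{-m/2}M_m$. So
$M_m\asymp\sqrt{\log m}$ corresponds to the law of the iterated logarithm,
and $M_m\asymp\sqrt m$ to L\'evy's modulus.

The reason for the gap is the following. A linear functional is affected by
the largest increments of level $m$, and these have size $\sqrt m$. A
nonlinear function can truncate them, as a robust estimate of a mean does
\cite{Hu}. We truncate at all levels, by a recursion on the tree of the kind
used for another purpose by Tsirelson and Vershik \cite{TV}.

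\begin{proof}[Proof of Theorem \textup{\ref{dyadic}(a)}]
Assume first that the series converges for some $C$. Fix $R>0$, and let
$\kappa_m$ be the nearest point projection of $\C$ onto the disc
$|z|\le RM_m$. It is $1$-Lipschitz and commutes with rotations. Fix $n$,
and define complex variables $Y_I$ by
\[
Y_I=\kappa_n(Z_I)\quad(I\in\Dcal_n),\qquad
Y_I=\kappa_m\Bigl(\frac{Y_{I'}+Y_{I''}}{\sqrt2}\Bigr)
\quad(I\in\Dcal_m,\ m<n).
\]
Write $Y^{(n)}=Y_{[0,1)}$.

Let $I\in\Dcal_m$ with $m\le n$. The element $t\mathbf e_I$ multiplies
$Y_I$ by $e^{-i\varphi}$, and so changes it by at most
$|\varphi|RM_m=R|t|2^{m/2}$. It fixes $Y_J$ for $J$ disjoint from $I$. Each
of the $m$ steps from $I$ to the root divides the bound on the change by
$\sqrt2$. Hence $Y^{(n)}$ changes by at most $R|t|$. By the triangle
inequality,
\begin{equation}\label{lipY}
\|T_vY^{(n)}-Y^{(n)}\|_\infty\le R\|v\|
\end{equation}
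for every $v$ supported on the levels $m\le n$.

Next, let $d_m=\|Y_I-Z_I\|_2$ for $I\in\Dcal_m$, and put $d_{n+1}=0$. For
$m<n$ the variables $Y_{I'}-Z_{I'}$ and $Y_{I''}-Z_{I''}$ are independent.
They are centered, being odd functions of the noise. So
$(Y_{I'}+Y_{I''})/\sqrt2$ is at distance $d_{m+1}$ from $Z_I$ in $L^2$, and
\[
d_m\le d_{m+1}+\|\kappa_m(Z_I)-Z_I\|_2\qquad(m\le n).
\]
Since $\Prob(|Z_I|>s)=e^{-s^2/2}$, we have
$\E(|Z_I|-r)_+^2=\int_0^\infty2s\,e^{-(r+s)^2/2}\,ds\le2e^{-r^2/2}$.
Therefore
\[
\|Y^{(n)}-Z_{[0,1)}\|_2\le\ep(R):=\sqrt2\sum_m\exp(-R^2M_m^2/4).
\]
By our assumption and dominated convergence, $\ep(R)\to0$ as $R\to\infty$.

Let $Y$ be a weak limit point of $(Y^{(n)})$ in $L^2$. Balls of $L^\infty$
are weakly closed in $L^2$. So $|Y|\le RM_0$, and $Y$ satisfies
\eqref{lipY} for finitely supported $v$, and then by continuity for all
$v$. Thus the real and imaginary parts of $Y$ are in $\Acal$. Also
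$\|Y-Z_{[0,1)}\|_2\le\ep(R)$. Letting $R\to\infty$ we get $\one\in H_s$. As
$\one$ is cyclic, $H_s=H$, and there is a spatial model.

Conversely, assume that the action is not whirly. By Theorem \ref{split}
and Corollary \ref{lipschitz} there is a Lipschitz $f$, with constant $L$
say, such that $\xi=\xi_f\ne0$. Let $\xi_I\in\C$ be the mean of $\xi$ over
$I$. By martingale convergence there is $\delta>0$ such that
\begin{equation}\label{good}
\#\{I\in\Dcal_m:|\xi_I|\ge\delta\}\ge\delta2^m\qquad\text{for all large }m.
\end{equation}
Let $\Ncal_I$ be the space of square integrable functions of $Z_I$ which
are orthogonal to the affine functions of $Z_I$. For $I\in\Dcal_m$ these
spaces are mutually orthogonal. Let $\Pi_m$ be the projection onto their
sum. We estimate $\Pi_mf$ from both sides.

Let $f_I=\E(f\mid Z_I)$. The element $v_{\{I\}}$ sends $Z_I$ to $-Z_I$, so
it commutes with this conditional expectation. By \eqref{flip}, the odd
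part $o_I$ of $f_I$ satisfies
\[
|o_I|\le b_m:=2L\,2^{-m/2}M_m.
\]
The first chaos component $\lambda_I$ of $f_I$ is a Gaussian variable with
standard deviation $2^{-m/2}|\xi_I|$. The projection of $f$ onto $\Ncal_I$
has odd part $o_I-\lambda_I$. If $|\xi_I|\ge\delta$, its squared norm is
therefore at least
\[
\E(|\lambda_I|-b_m)_+^2\ge\delta^22^{-m}\,\E(|\zeta|-2LM_m/\delta)_+^2.
\]
Now $\E(|\zeta|-r)_+^2\ge\Prob(\zeta\ge r+1)\ge ce^{-r^2}$ for $r\ge0$.
Summing over $I$ and using \eqref{good}, we get
\begin{equation}\label{lower}
\|\Pi_mf\|_2^2\ge c\,\delta^3\exp(-4L^2M_m^2/\delta^2)
\qquad\text{for all large }m.
\end{equation}

On the other hand, the ranges of the $\Pi_m$ are almost orthogonal. Let
$m<n$, $I\in\Dcal_m$, $J\in\Dcal_n$ and $y\in\Ncal_I$. If
$J\not\subset I$, then $\E(y\mid Z_J)=0$. If $J\subset I$, then $Z_I$ and
$Z_J$ have correlation $r=2^{-(n-m)/2}$. Conditioning on $Z_J$ then maps
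the $k$-th chaos of $Z_I$ into that of $Z_J$ and multiplies norms by $r^k$.
Only $k\ge2$ occurs in $y$, so $\|\E(y\mid Z_J)\|_2\le r^2\|y\|_2$. There
are $r^{-2}$ intervals $J\subset I$. It follows that
$\|\Pi_n\Pi_m\|\le2^{-(n-m)/2}$.

Put $y_m=\Pi_mf$. As $\sum_{k\in\mathbb Z}2^{-|k|/2}<6$, we have
$\|\sum_{m\le N}y_m\|_2^2\le6\sum_{m\le N}\|y_m\|_2^2$. Together with
$\sum_{m\le N}\|y_m\|_2^2=\ip{f}{\sum_{m\le N}y_m}$ this gives
\[
\sum_m\|\Pi_mf\|_2^2\le6\|f\|_2^2.
\]
By \eqref{lower}, the series in (a) converges for $C=4L^2/\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{dyadic}(b)}]
We have $D_v\one=i\theta_v$. For $\|v\|\le1$ these vectors lie in the
closed absolutely convex hull of the vectors $iu_I/M_m$, $I\in\Dcal_m$,
$m\ge0$. By the Borel--Cantelli lemma,
$\max_{I\in\Dcal_m}|Z_I|=O(\sqrt m)$ almost surely. So if
$\liminf M_m/\sqrt m>0$, then $\one\in H_d\subset H_b$. Since $\one$ is
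cyclic, $H_b$ is dense and Theorem \ref{linear} applies.

Suppose now that $M_m/\sqrt m\to0$ along a subsequence, to which we
restrict $m$. Put $a_m=(M_m\sqrt m)^{1/2}$, so that
\begin{equation}\label{am}
a_m\to\infty,\qquad M_m/a_m\to0,\qquad a_m/\sqrt m\to0.
\end{equation}
Let $\xi\ne0$, and choose $\delta$ as in \eqref{good}. Let
$k=\lfloor2^{m/2}/a_m\rfloor$. For large $m$, the intervals counted in
\eqref{good} contain $k$ disjoint families of at least $2^{m/2}$ intervals
each. Let $S$ run through the sets which contain just one interval from each
family. Then $\|v_S\|\le\pi M_m/a_m\to0$, and
\[
T_{v_S}\xi=\xi-2\sum_{I\in S}\xi1_I.
\]
The vectors $\xi1_I$ involved are orthogonal and have norm at least
$\delta2^{-m/2}$. Apply Sudakov's inequality in each family and add. We
find that the vectors $T_{v_S}\xi$ form a set of width at least
$c\,k\,\delta2^{-m/2}\sqrt m$. This tends to infinity by \eqref{am}, so
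$\xi\notin H_b$.
\end{proof}

One might try to restore linearity in a space without continuous linear
functionals, such as $L^0$. The next theorem rules this out for continuous
actions.

\begin{thm}\label{fspace}
Suppose that $\liminf M_m/\sqrt m=0$. Let $V$ act jointly continuously, by
linear maps, on a metrizable topological vector space $E$. Let $j:H\to E$
be a continuous equivariant linear map such that the series
$\sum_i\zeta_i\,j(h_i)$ converges in probability for some orthonormal basis
$(h_i)$. Then $j=0$.
\end{thm}

\begin{proof}
For a finite dimensional $F\subset H$ let $\Gamma_F$ be a standard Gaussian
vector in $F$. We first check that the vectors $j(\Gamma_F)$ are bounded in
probability, uniformly in $F$. That is, for every $\ep>0$ and every closed
balanced neighborhood $W$ of $0$ there is $t>0$ with
$\Prob(t\,j(\Gamma_F)\notin W)\le\ep$ for all $F$.

For the spaces $F_n=\operatorname{span}(h_1,\dots,h_n)$ this follows from
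the convergence of the series. If $F\subset F_n$, then $\Gamma_F$ is the
average of $\Gamma_{F_n}$ and its reflection in $F$, which has the same
law. This gives the bound for all such $F$. A general $\Gamma_F$ is an
almost sure limit in $H$ of vectors of this kind, and the bound passes to
the limit because $W$ is closed.

Let $m$ run through a subsequence on which \eqref{am} holds. Put
$p=2^{-m/2}/a_m$, and define $q$ by $\Prob(\zeta>q)=p$. Then
$q\ge c\sqrt m$ for large $m$. Form a random set $S\subset\Dcal_m$ by
including each interval independently with probability $p$, and let
\[
h=a_m\sum_{I\in S}u_I,\qquad\text{so that}\qquad
h-\one=a_m\sum_{I\in\Dcal_m}\bigl(1_S(I)-p\bigr)u_I.
\]
Apply Lemma \ref{three} of the Appendix independently for each $I$. We
obtain
\[
h-\one=\frac{a_m}{q'}\Bigl(\Gamma-\frac{\Gamma'+\Gamma''}2\Bigr),
\]
where $q'\ge q$ and each of $\Gamma,\Gamma',\Gamma''$ is a standard
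Gaussian vector in the real span of the $u_I$, $I\in\Dcal_m$. Since
$a_m/q'\to0$, we have $j(h)\to j(\one)$ in probability.

By \eqref{flip}, $\E\|v_S\|=\pi M_m/a_m\to0$. The action is jointly
continuous, so $j(T_{v_S}h)\to j(\one)$ in probability too. But
$T_{v_S}h=-h$. Hence $j(\one)=0$. The kernel of $j$ is closed and invariant
and $\one$ is cyclic, so $j=0$.
\end{proof}

\begin{remark}
Talagrand \cite{Ta} observed that the sum of two large sets in a Gaussian
space need not contain a large convex set. Sums of three do, as Hua, Song
and Tudose \cite{HST} have recently proved. Our example reflects a similar
distinction. Spatial models only compare pairs of typical points, whereas
a linear model must also accommodate the sum of three Gaussian vectors used
above.
\end{remark}

\section{A closed subgroup of the orthogonal group}

In Section 4 the topology of the acting group was not the one it inherits
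from the orthogonal group $O(H)$. We now show that the phenomenon also
occurs in the strong operator topology.

\begin{thm}\label{closed}
There is a closed abelian subgroup $G$ of $O(H)$ whose Gaussian action has
a spatial model, while $H_b=\{0\}$. In particular the action has no linear
model.
\end{thm}

\begin{proof}
For integers $n,r\ge1$ let $K_n=\{\pm1\}^{2^n}$ and
$p_{n,r}=(n+1)^{-1/r}$. For $g=(g_n)\in\prod_nK_n$ put
\[
\ell_r(g)=\sum_{n:\,g_n\ne e}p_{n,r}.
\]
Let $G$ be the group of all $g$ such that $\ell_r(g)<\infty$ for every $r$,
with the topology defined by the lengths $\ell_r$. It is complete, and the
finitely supported elements are dense, so it is Polish. Every neighborhood
of $e$ contains $K_n$ for all large $n$.

Let $K_n^*$ be the group of characters of $K_n$, with Haar probability
measure $m_n$. On $\prod_nK_n^*$ consider the measure
\[
\sigma_r=\bigotimes_n\bigl((1-p_{n,r})\delta_1+p_{n,r}m_n\bigr).
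\]
The events $E_n=\{\omega:\omega_n\ne1\}$ are independent, and
$p_{n,r}/2\le\sigma_r(E_n)\le p_{n,r}$. For $g\in G$ the product
$\chi_g(\omega)=\prod_n\omega_n(g_n)$ has almost surely only finitely many
factors different from $1$. Let $g$ act on the real space
$H_r=L^2(\sigma_r)$ as multiplication by $\chi_g$. The constant function
$\one_r$ is cyclic, and
\[
1-\ell_r(g)\le\ip{g\one_r}{\one_r}=\prod_{n:\,g_n\ne e}(1-p_{n,r})
\le e^{-\ell_r(g)}.
\]
So the representation on $H=\bigoplus_rH_r$ is a topological embedding of
$G$ into $O(H)$. Its image is Polish, and therefore closed.

We show next that $\one_r\in H_s$ for every $r$, which gives $H_s=H$. For a
set $S$ of indices let $\eta_S\in H_r$ be the indicator of
$\bigcup_{n\in S}E_n$. For $\delta>0$ let
\[
B_\delta=\Bigl\{\eta_S:\sum_{n\in S}p_{n,4r}\le\delta\Bigr\}.
\]
We have $|\eta_S-\eta_{S'}|^2\le\sum_{n\in S\triangle S'}p_{n,r}$ and
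$p_{n,r}^{1/2}=p_{n,4r}^2$. By the Sudakov--Fernique inequality,
\[
w(B_\delta)\le\delta\,\E\sup_np_{n,4r}|\zeta_n|,
\]
and the last expectation is finite. Note that $0\in B_\delta$. So, given
$\ep>0$, we can find $\delta$ and a set $A\subset X$ with $\mu(A)>1-\ep$
such that $|\wh\eta|\le\ep$ on $A$ for every $\eta\in B_\delta$.

If $\ell_{4r}(g)\le\delta$ and $S=\{n:g_n\ne e\}$, then
$\eta_S\in B_\delta$ and $g\one_r-\one_r=g\eta_S-\eta_S$. Hence the
function $\psi=\arctan\wh{\one_r}$ satisfies
\[
|g\psi-\psi|\le2\ep\quad\text{on }A\cap gA.
\]
Let $f=\psi$ on $A$ and $f=2$ off $A$, and let $\ell=4\ell_{4r}/\delta$. We
claim that $gf+\ell(g)\ge\psi-2\ep$ on $A$ for every $g$. If
$\ell_{4r}(g)>\delta$, the left-hand side is at least $2$. Otherwise we use
the last display on $A\cap gA$, and the equality $gf=2$ on $A\setminus gA$.
By Lemma \ref{envelope}, $f^\ell$ is $G$-continuous and
$\psi-2\ep\le f^\ell\le\psi$ on $A$. As $\ep$ is arbitrary, $\psi$ is
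$\Scal$-measurable, and $\one_r\in H_s$.

It remains to prove that $H_b=\{0\}$. The projections onto the $H_r$
preserve $H_b$, so it suffices to consider a nonzero $\xi\in H_r$. Choose
$\delta>0$ such that $\Omega=\{\omega:|\xi(\omega)|\ge\delta\}$ has
positive measure. Almost every point lies in infinitely many $E_n$, so
$\sum_n\sigma_r(\Omega\cap E_n)=\infty$. Thus for infinitely many $n$ the
number $b=\sigma_r(\Omega\cap E_n)$ is at least $n^{-2}$. For such an $n$
and for $k\in K_n$ put
\[
\gamma(k)=\int_{\Omega\cap E_n}\omega_n(k)\,d\sigma_r(\omega).
\]
This is the Fourier transform of a measure on $K_n^*$ of mass $b$, whose
density with respect to $m_n$ is at most $1$. By Parseval's identity,
$\sum_k\gamma(k)^2\le b$. So $\gamma(k)\ge b/2$ for at most $4/b$ elements
$k$. Since
\[
|k\xi-k'\xi|^2\ge2\delta^2\bigl(b-\gamma(kk')\bigr),
\]
a greedy choice gives at least $b\,2^{2^n}/4$ points of $K_n\xi$ at mutual
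distances at least $\delta\sqrt b$. By Sudakov's inequality,
$w(K_n\xi)\ge c\,\delta\,2^{n/2}/n$ for infinitely many $n$. Hence
$\xi\notin H_b$.
\end{proof}

We have described $H_s$ geometrically for $K$-convex Banach spaces and for
the groups of Section 4, but not for an arbitrary group. Nor do we know
whether Theorem \ref{closed} can be strengthened along the lines of Theorem
\ref{fspace}.

\begin{question}
Let $G$ be a closed subgroup of $O(H)$ whose Gaussian action has a spatial
model. Can this action be realized by a continuous linear action on a
Polish vector space, not necessarily locally convex\textup{?}
\end{question}

\appendix

\section{}

Song \cite{So} proved that every centered, sufficiently subgaussian
variable is a sum of three standard Gaussian variables. We need only a
special case. The short proof below uses the ideas of \cite{So} and
\cite{HST}.

\begin{lem}\label{three}
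Let $q\ge0$, $B=\{\zeta>q\}$ and $p=\Prob(B)$. There are a number $q'\ge q$
and, on an extension of the probability space, $N(0,1)$ variables $\zeta'$
and $\zeta''$ such that
\[
q'(1_B-p)=\zeta-\frac{\zeta'+\zeta''}2.
\]
\end{lem}

\begin{proof}
Let $\phi$ and $\Phi$ be the standard normal density and distribution
function. We have $\E(\zeta\mid1_B)=q'(1_B-p)$, where
$q'=\phi(q)/(p(1-p))\ge q$. So it is enough to show that a Gaussian
variable conditioned on a half-line, and then centered, has the law of an
average of two $N(0,1)$ variables.

By symmetry we may take a left half-line, of probability $t$. The
conditioned variable has the law of $\Theta(\zeta)$, where
$\Phi(\Theta(x))=t\,\Phi(x)$. Since $\Theta(x)\le x$ and $\phi/\Phi$ is
decreasing,
\[
0\le\Theta'(x)=\frac{(\phi/\Phi)(x)}{(\phi/\Phi)(\Theta(x))}\le1.
\]
Let $W$ and $W'$ be independent Brownian motions. By the Clark--Ocone
formula,
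\[
\Theta(W_1)-\E\,\Theta(W_1)=\int_0^1a_s\,dW_s,
\]
with $a$ adapted and $0\le a_s\le1$. The right-hand side is the average of
the two variables
\[
\int_0^1a_s\,dW_s\pm\int_0^1\sqrt{1-a_s^2}\,dW'_s,
\]
and both are $N(0,1)$ by L\'evy's characterization of Brownian motion.
\end{proof}

\end{document}
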